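\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\OB}{\overline{\mathscr{B}}}
\newcommand{\ub}{\mathscr{U}}
\newcommand{\OU}{\overline{\mathscr{U}}}
\newcommand{\uq}{\mathcal{U}}
\newcommand{\vs}{\mathbf{V}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}

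\begin{document}

\title[Fourier dimension of univoque bases]{On the Fourier dimension and the dimension spectrum of univoque bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $M\ge1$ let $\ub(M)$ be the set of bases $q\in(1,M+1]$ in which $1$ has exactly one expansion with digits $0,1,\ldots,M$. We prove that the set $\bigcup_M\ub(M)$ of all univoque bases is a Salem set: it has Lebesgue measure zero and Fourier dimension one. For each fixed $M$ the entropy bifurcation set $\B\subset\ub(M)$ has Fourier dimension at least $1/2$. Near any $q\in\OB$ its Fourier dimension is positive and at least $\dim_H\uq_q-1/2$, where $\uq_q$ is the set of numbers with a unique $q$-expansion. As a consequence, the univoque bases in $(1,t]$ that are normal numbers have full Hausdorff dimension in $\ub(M)\cap(1,t]$.

We also show that the local maxima of $q\mapsto\dim_H\uq_q$ between the Komornik--Loreti constant and $M+1$ are exactly the left endpoints of the entropy plateaus. This gives a description of the plateaus of $t\mapsto\dim_H(\ub(M)\cap(1,t])$, which was asked for by Kalle, Kong, Li and L\"u.
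\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M\ge1$ be an integer and let $q\in(1,M+1]$. A \emph{$q$-expansion} of a real number $x$ is a sequence $(x_i)$ over the alphabet $\{0,1,\ldots,M\}$ such that
\[
x=\pi_q((x_i)):=\sum_{i=1}^\f\frac{x_i}{q^i}.
\]
We write $\uq_q$ for the set of numbers with exactly one $q$-expansion. The base $q$ is called \emph{univoque} if $1\in\uq_q$, and $\ub=\ub(M)$ denotes the set of univoque bases.

The size of $\ub$ has been studied since 1990. It is a Lebesgue null set \cite{EJK} of Hausdorff dimension one \cite{DK,KKL}, and its least element is the Komornik--Loreti constant $q_{KL}$ \cite{KL}. Its local structure is governed by the function
\[
D(q):=\dim_H\uq_q=\frac{H(q)}{\log q},
\]
where $H(q)$ is the topological entropy of the set of unique $q$-expansions. By \cite{KKL,AK1} the function $H$ is a Devil's staircase. The maximal intervals $[p_L,p_R]$ on which it is constant and positive are the \emph{entropy plateaus}, determined in \cite{ABK}. Removing them from $(q_{KL},M+1]$ leaves the \emph{bifurcation set} $\B=\B(M)$, which is a subset of $\ub$. Kalle, Kong, Li and L\"u \cite[Theorems 2 and 3]{KKLL} proved that
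\begin{equation}\label{e:local}
\lim_{\de\to0}\dim_H(\OB\cap(q-\de,q+\de))=D(q)\qquad\text{for }q\in\OB,
\end{equation}
and that
\begin{equation}\label{e:phi}
\phi(t):=\dim_H(\ub\cap(1,t])=\max_{q\le t}D(q)\qquad\text{for }t>1.
\end{equation}
Allaart and Kong \cite{AK2} then found the Hausdorff dimension of $\ub$ in every interval.

Hausdorff dimension gives no arithmetic information. For example, it does not tell whether a univoque base can be a normal number. Such information comes from the Fourier transform. Put $e(x)=e^{2\pi ix}$ and $\widehat\nu(\xi)=\int e(\xi x)\,d\nu(x)$. The \emph{Fourier dimension} $\dim_FE$ of a Borel set $E\subset\R$ is the supremum of all $\kappa\in[0,1]$ such that some probability measure $\nu$ with $\nu(E)=1$ satisfies
\begin{equation}\label{e:decay}
\widehat\nu(\xi)=O(|\xi|^{-\kappa/2})\qquad\text{as }|\xi|\to\f.
\end{equation}
One always has $\dim_FE\le\dim_HE$, and $E$ is a \emph{Salem set} if equality holds (see \cite{Mat}). Most known Salem sets are random. The classical deterministic examples are sets of well approximable numbers \cite{Kau1}, and a recent construction using finite fields is given in \cite{LSX}. We know of no earlier result on the Fourier dimension of $\ub$. Our first theorem shows that unique expansions produce a Salem set.

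\begin{main}\label{t:salem}
For every $M\ge1$ we have
\[
\dim_F\ub(M)\ge\dim_F\B(M)\ge\max\left\{\frac12,\ 1-\frac{\log(3+\log(M+1))}{\log(M+1)}\right\}.
\]
In particular, the set $\ub_\f:=\bigcup_{M\ge1}\ub(M)$ of all univoque bases is a Salem set of dimension one.
\end{main}

\begin{remark}
For $q\in\ub_\f$ the runs of zeros in the expansion of $1$ have bounded length, which means that the $\be$-shift with $\be=q$ has the specification property. Schmeling \cite{Sch} proved that the bases with this property form a null set of Hausdorff dimension one. By Theorem \ref{t:salem} this set is a Salem set too.
\end{remark}

The second theorem is local. It shows that the dimension in \eqref{e:local} is approached by measures with polynomial Fourier decay.

\begin{main}\label{t:local}
Let $q\in\OB$ and $\de,\ep>0$. Then there are a probability measure $\nu$ on $\B\cap(q-\de,q+\de)$ and numbers
\[
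s>D(q)-\ep,\qquad \kappa>\max\{0,\,D(q)-\tfrac12-\ep\}
\]
such that $\nu(I)=O(|I|^s)$ for all intervals $I$ and \eqref{e:decay} holds. In particular, the Fourier dimension of $\B\cap(q-\de,q+\de)$ is positive and at least $\dim_H\uq_q-\frac12$.
\end{main}

\begin{remark}
The analogue of \eqref{e:local} for Fourier dimension is therefore false. For $M=4$ the base $q=4$ belongs to $\OB$. The set $\uq_4$ is covered by countably many similar copies of the Cantor set with base $4$ and digits $1,2,3$, so $\dim_F\uq_4=0$.
\end{remark}

These two theorems have the following consequences. For other results on sums of univoque bases, obtained from thickness near the largest base, see \cite{DKKL}.

\begin{main}\label{t:arith}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item For every $t>1$, the set of $q\in\ub\cap(1,t]$ that are normal in every integer base has Hausdorff dimension $\phi(t)$.
\item If an open interval $I$ meets $\B$, then the sum of sufficiently many copies of $\B\cap I$ contains an interval.
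\item Let $E\subset\R$ be a Borel set. If $\dim_HE>0$, then $E+\ub_\f$ has positive Lebesgue measure. If $\dim_HE>\frac12$, then so has $E+\B(M)$ for every $M$.
\end{enumerate}
\end{main}

The paper \cite{KKLL} closes with two questions. The second was settled in \cite{AK2}. The first asks for a description of the \emph{plateaus of $\phi$}, that is, the maximal non-degenerate intervals on which $\phi$ is constant. Our last theorem addresses it. Call $q$ a \emph{record} if $D(p)<D(q)$ for all $p<q$.

\begin{main}\label{t:plateau}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item A base $q\in(q_{KL},M+1)$ is a local maximum of $D$ if and only if it is the left endpoint of an entropy plateau. All these maxima are strict.
\item The plateaus of $\phi$ in $(q_{KL},M+1)$ are exactly the intervals $[p_L,r]$, where $[p_L,p_R]$ is an entropy plateau, $p_L$ is a record, and $r=\inf\{p:D(p)>D(p_L)\}$. Moreover, $r>p_R$ and $r\in\B$.
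\item Let $\mathscr R$ be the set of points at which $\phi$ is not locally constant. Then for every $q\in\mathscr R$,
\[
\lim_{\de\to0}\dim_H(\mathscr R\cap(q-\de,q+\de))=\phi(q).
\]
\end{enumerate}
\end{main}

\begin{remark}\label{r:alg}
Thus each of these plateaus of $\phi$ starts at an algebraic integer and ends at a univoque base. If the quasi-greedy expansion of $1$ in base $p_L$ is $(a_1\ldots a_m)^\f$, then the height of the plateau is $\log\be/\log p_L$, where
\[
p_L^m=\sum_{i=1}^ma_ip_L^{m-i}+1\qquad\text{and}\qquad\be^m=\sum_{i=1}^m(2a_i-M)\be^{m-i}+1.
\]
\end{remark}

The closest earlier work to Theorems \ref{t:salem} and \ref{t:local} concerns nonlinear images of self-similar measures. Kaufman \cite{Kau2} and Mosquera and Shmerkin \cite{MS} obtained polynomial decay for such images by linearizing on small pieces and applying the Erd\H os--Kahane argument. Banaji and Yu \cite{BY} obtained explicit exponents from $L^1$ and $L^2$ averages of the Fourier transform. For measures with one missing digit, their lower bound for the Fourier dimension tends to $2/3$ as the base grows. We borrow this general strategy. Their theorems do not apply here, because our measures are not given as smooth images of one self-similar measure: the contraction ratio is the point itself. Two further steps are needed. Lemma \ref{l:mono} is a substitute for non-vanishing curvature. Lemma \ref{l:lin} linearizes at scales close to $|\xi|^{-1/2}$ with only a logarithmic loss, and this allows the bound in Theorem \ref{t:salem} to tend to one.

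The paper is organized as follows. Section \ref{sec:prelim} collects known facts and introduces the measures that we use. In Section \ref{sec:aux} we prove a general estimate for their Fourier transforms, and in Section \ref{sec:fourier} we deduce Theorems \ref{t:salem}--\ref{t:arith}. Theorem \ref{t:plateau} is proved in Section \ref{sec:plateau}, which does not depend on Sections \ref{sec:aux} and \ref{sec:fourier}. The last section states what remains open.

\section{Unique expansions and block measures}\label{sec:prelim}

Throughout, $b=M+1$. We write $\si$ for the left shift, $\prec$ for the lexicographic order, and $\overline a=(M-a_i)$ for the reflection of a word or sequence $a$. For a word $u$, the words $u^+$ and $u^-$ are obtained by adding $1$ to, or subtracting $1$ from, the last digit. We put $\pi_q(u)=\pi_q(u0^\f)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

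\subsection{Unique expansions}
Let $\al(q)=(\al_i(q))$ be the \emph{quasi-greedy} expansion of $1$, that is, its largest $q$-expansion that does not end in $0^\f$. Let
\[
\vs_q=\{x:\ \overline{\al(q)}\lle\si^nx\lle\al(q)\text{ for all }n\ge0\}.
\]
The following facts are standard (see \cite{Par1,dVKL}).

\begin{lemma}\label{l:alpha}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The map $q\mapsto\al(q)$ is an increasing bijection from $(1,b]$ onto the set of sequences $a$ that do not end in $0^\f$ and satisfy $\si^na\lle a$ for all $n\ge0$.
\item We have $q\in\OU$ if and only if $\overline{\al(q)}\prec\si^n\al(q)\lle\al(q)$ for all $n\ge1$.
\item If $x\in\vs_q$, then $\pi_q(x)\le1$.
\end{enumerate}
\end{lemma}

The next estimates are also well known; compare \cite[Section 4]{KKLL}.

\begin{lemma}\label{l:sep}
Let $t<b$. There is $c=c(M,t)>0$ with the following properties.
\begin{enumerate}[{\rm(i)}]
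\item If $p\le t$ and the sequences $x\prec x'$ in $\vs_p$ first differ at index $n$, then $\pi_p(x')-\pi_p(x)\ge cp^{-n}$.
\item If $q<p\le t$ lie in $\OU$ and $\al(q),\al(p)$ first differ at index $n$, then $cp^{-n}\le p-q\le p^{2-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ such that $\al(t)$ does not begin with $M^N$. Then no sequence in $\vs_p$ contains $0^N$. By Lemma \ref{l:alpha} (iii),
\[
\pi_p(x')-\pi_p(x)\ge p^{-n}\big(1+\pi_p(\si^nx')-\pi_p(\si^nx)\big)\ge p^{-n}b^{-N},
\]
which is (i). In (ii) both expansions lie in $\vs_p$. So (i) gives
\[
cp^{-n}\le1-\pi_p(\al(q))=\pi_q(\al(q))-\pi_p(\al(q))\le C(p-q),
\]
where we used $q\ge q_{KL}>1$. Finally,
\[
p-q=\sum_{i\ge1}\big(\al_i(p)p^{1-i}-\al_i(q)q^{1-i}\big)\le\sum_{i\ge n}\al_i(p)p^{1-i}\le p^{2-n}.\qedhere
\]
\end{proof}

\subsection{Bifurcation set}
Let $\vs$ be the set of sequences $a$ with $\overline a\lle\si^na\lle a$ for all $n\ge0$. Following \cite{ABK}, a sequence $a\in\vs$ is \emph{irreducible} if
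\begin{equation}\label{e:irr}
a_1\ldots a_j(\overline{a_1\ldots a_j}\,^+)^\f\prec a
\end{equation}
for every $j$ such that $a_j>0$ and $(a_1\ldots a_j^-)^\f\in\vs$. We use the following results of \cite{KKL,AK1,ABK}; see also \cite[Section 2]{KKLL}.

\begin{lemma}\label{l:known}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item We have $H(q)=h_{top}(\vs_q)$. The function $H$ is continuous and non-decreasing, and it is positive exactly on $(q_{KL},b]$. Moreover, $D(q)<D(b)=1$ for $q<b$.
\item We have $\B\subset\ub$. The set $\OB\setminus\B$ is countable, and the left endpoints of the entropy plateaus are dense in $\OB$.
\item If $q>q_{KL}$ and $\al(q)$ is irreducible, then $q\in\OB$.
\end{enumerate}
\end{lemma}

\subsection{Block measures}
\begin{definition}
Let $w$ be a word and let $W$ be a set of $K\ge2$ words of the same length $k$. Suppose that every sequence $a=wv_1v_2\ldots$ with all $v_i\in W$ equals $\al(q(a))$ for some base $q(a)\in\OU\setminus\{b\}$. Choose the $v_i$ independently and uniformly from $W$. The distribution $\nu$ of $q(a)$ is called the \emph{block measure} of $(w,W)$.
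\end{definition}

The support of $\nu$ is the compact set of all the bases $q(a)$. We denote its least and greatest elements by $q_-$ and $q_+$, and we put
\[
s(\nu)=\frac{\log K}{k\log q_+}.
\]
By Lemma \ref{l:sep} (ii), the expansions of two points of the support at distance at most $q_+^{-n}$ share their first $n-O(1)$ digits. Hence
\begin{equation}\label{e:frost}
\nu(I)\le C|I|^{s(\nu)}\qquad\text{for every interval }I.
\end{equation}
In particular $s(\nu)\le1$ and $\nu$ has no atoms. If the support lies in $\OB$, then $\nu(\B)=1$ by Lemma \ref{l:known} (ii).

\begin{lemma}\label{l:exist}
For any $q\in\OB$ and $\de,\ep>0$ there is a block measure $\nu$ with support in $\OB\cap(q-\de,q+\de)$ and with $s(\nu)>D(q)-\ep$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:known} we may assume that $q$ is the left endpoint of an entropy plateau. Let $0<\eta<\min\{\de,b-q,H(q)\}$. We use the sets $\Lambda_N$ and $\Delta_N$ constructed in the proofs of \cite[Lemmas 5.5 and 5.6]{KKLL}. These provide words $w_0,w_1$ and a subshift of finite type $X$ such that the set $F$ of sequences in $X$ beginning with $w_1$ satisfies
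\[
h_{top}(F)>H(q)-\eta\qquad\text{and}\qquad\{w_0x:x\in F\}\subset\{\al(p):p\in\OB,\ |p-q|<\eta\}.
\]
Present $X$ by its higher block graph. Some irreducible component that can be reached after reading $w_1$ has entropy greater than $H(q)-\eta$. Extend $w_0w_1$ to a word $w$ that leads to a vertex of this component. For a suitable large $k$, the set $W$ of labels of loops of length $k$ at this vertex has more than $e^{k(H(q)-\eta)}$ elements. If $\eta$ is small, the block measure of $(w,W)$ has the required properties.
\end{proof}

\section{Auxiliary proposition}\label{sec:aux}

Let $\nu$ be the block measure of $(w,W)$. For a point $p$ of its support and a vector $\mathbf c=(c_1,\ldots,c_k)\in\R^k$ put
\[
P_{p,\mathbf c}(x)=\frac1K\sum_{v\in W}e\Big(\sum_{l=1}^kv_l\,(c_l+xp^{k-l})\Big),
\]
where $v_l$ is the $l$-th digit of $v$. This section is devoted to the following estimate.

\begin{proposition}\label{p:main}\mbox{}
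\begin{enumerate}[{\rm(i)}]
\item Every block measure satisfies \eqref{e:decay} for some $\kappa>0$.
\item Let $\rho\in\{1,2\}$ and $A\ge q_+^kK^{-\rho}$. Suppose that
\begin{equation}\label{e:hyp}
\sum_{x\in Y}|P_{p,\mathbf c}(x)|^\rho\le A
\end{equation}
for all $p$ in the support of $\nu$, all $\mathbf c\in\R^k$, and all $p^{-k}$-separated sets $Y\subset[-1,1]$. Then $\nu$ satisfies \eqref{e:decay} for every
\[
\kappa<\kappa_0:=\frac{\log(K/(78A))}{\rho k\log q_+}.
\]
\end{enumerate}
\end{proposition}

For $q\in\OU$ and $\xi>0$ define
\[
\Delta(q)=\sum_{i\ge1}i\,\al_i(q)\,q^{-i-1},\qquad\theta_j(q)=\frac{\xi q^{-j}}{\Delta(q)}.
\]
Then $1/b\le\Delta(q)\le C$. To first order, $\theta_j(q)$ is the change in $\xi q$ when the $j$-th digit of $\al(q)$ is raised by one. The first lemma says that $\theta_j$ varies quickly with $q$.

\begin{lemma}\label{l:mono}
Let $t<b$. For all sufficiently large $j$, all $\xi>0$ and all $p,q\in\OU\cap(1,t]$,
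\[
\min\{\theta_j(p),\theta_j(q)\}\,|p-q|\le\frac{2b}{j}\,|\theta_j(p)-\theta_j(q)|.
\]
\end{lemma}

\begin{proof}
Let $q<p$. Put $d_i=\al_i(p)-\al_i(q)$, and let $n$ be the first index with $d_n\ne0$. Then
\[
\Delta(p)-\Delta(q)=\frac np\sum_{i\ge n}d_ip^{-i}+\sum_{i>n}(i-n)d_ip^{-i-1}+\sum_{i\ge1}i\al_i(q)(p^{-i-1}-q^{-i-1}).
\]
The first sum equals $1-\pi_p(\al(q))$, so it is positive. The second is $O(p^{-n})$, which is $O(p-q)$ by Lemma \ref{l:sep} (ii). The third is also $O(p-q)$. Hence $\log(\Delta(p)/\Delta(q))\ge-C(p-q)$, and for large $j$,
\[
\log\frac{\theta_j(q)}{\theta_j(p)}\ge j\log\frac pq-C(p-q)\ge\frac{j}{2b}(p-q).
\]
The lemma follows from the inequality $\log y\le y-1$.
\end{proof}

We now fix the notation for the rest of the section. Let $0<\ep<1/10$. By conditioning on the first few blocks we can write $\nu$ as a finite average of block measures with the same set $W$ and with arbitrarily short supports. They inherit the hypotheses of Proposition \ref{p:main}, and their values of $q_+$ are not larger. It is enough to treat each of them, so we may assume that
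\begin{equation}\label{e:narrow}
\log q_-\ge(1-\ep)\log q_+.
\end{equation}
Since $\widehat\nu(-\xi)=\overline{\widehat\nu(\xi)}$, we consider only large positive $\xi$. Constants may depend on $M,w,W$ and $\ep$, but not on $\xi$.

Call the integers $|w|+ik$ with $i\ge0$ \emph{boundaries}. Let $m$ be the least boundary with $q_-^m\ge\xi^{1/2+\ep}$, and let $m+kL$ be the greatest boundary with $q_+^{m+kL}\le\xi$. By \eqref{e:narrow},
\begin{equation}\label{e:L}
kL\le m\qquad\text{and}\qquad q_+^{kL}\ge c\,\xi^{1/2-2\ep}.
\end{equation}
For $q$ in the support of $\nu$ and $0\le i\le L$ put $y_i(q)=\theta_{m+k(L-i)}(q)$. Then
\begin{equation}\label{e:y}
y_{i+1}(q)=q^ky_i(q),\qquad c\le y_0(q)\le C\xi^\ep,\qquad y_L(q)\ge c\,q_+^{kL}.
\end{equation}

Fix a word $v_*\in W$. Let $u$ be the random word formed by the first $m$ digits of $a$, and put $q_u=q(uv_*^\f)$. As in \eqref{e:frost}, and because $kL\le m$, we have
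\begin{equation}\label{e:mass}
\mathbb P(q_u\in I)=O(K^{-L})\qquad\text{for intervals $I$ of length }O(q_+^{-kL}).
\end{equation}
Finally, define
\[
\Phi_i(q)=\max\Big\{\frac1K,\ \Big|\frac1K\sum_{v\in W}e\big(y_i(q)\pi_q(v)\big)\Big|\Big\}\le1.
\]

\begin{lemma}\label{l:lin}
There is an integer $r=r(\ep)$ such that
\[
|\widehat\nu(\xi)|\le C(\log\xi)^r\ \E\prod_{i=1}^L\Phi_i(q_u)+C\xi^{-1}.
\]
\end{lemma}

\begin{proof}
We condition on $u$ and write $p=q_u$. Choose a boundary $m'\in[4m,5m]$. By Lemma \ref{l:sep} (ii), replacing all blocks of $a$ after position $m'$ by $v_*$ changes $q(a)$ by $O(\xi^{-2})$. We make this replacement, at a cost of $O(\xi^{-1})$. Then $q(a)$ is the only zero in $(1,\f)$ of $F+V_d$, where
\[
F(z)=\sum_{i\ge1}\al_i(p)z^{-i}-1,\qquad V_d(z)=\sum_{m<i\le m'}d_iz^{-i},\qquad d_i=a_i-\al_i(p).
\]

Put $T=\xi^{\ep/2}$, and let $d=(d_i)$ range over the complex polydisc $\|d\|_\f<T$. For $|z-p|\le1/m$ we have
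\[
F(z)=-\Delta(p)(z-p)+O(|z-p|^2),\qquad|V_d(z)|\le C_0Tq_-^{-m},\qquad|V_d'(z)|\le CmTq_-^{-m}.
\]
Let $R=3bC_0Tq_-^{-m}$. For large $\xi$, on the circle $|z-p|=R$,
\[
|F(z)+V_d(z)+\Delta(p)(z-p)|\le CR^2+\frac R{3b}<\Delta(p)R.
\]
By Rouch\'e's theorem $F+V_d$ has exactly one zero $z(d)$ inside this circle. It is simple, so it depends holomorphically on $d$. It is real when $d$ is real, so it equals $q(a)$ when $d$ comes from a sequence $a$. The estimates above also give
\[
z(d)=p+\frac{V_d(p)}{\Delta(p)}+\mathcal E(d),\qquad|\xi\,\mathcal E(d)|\le C\xi mR^2\le Cm\xi^{-\ep}\le1.
\]
Thus $G(d)=e(\xi\mathcal E(d))$ is holomorphic and bounded by $e^{2\pi}$ on the polydisc.

Take an integer $r\ge2/\ep$. If $\|d\|_\f\le M$, then Cauchy's estimates for $\zeta\mapsto G(\zeta d)$ show that $G(d)$ differs from its Taylor polynomial of degree $r$ by $O((M/T)^{r+1})=O(\xi^{-1})$. Write this polynomial in the variables $d_i/M$. It has $O((\log\xi)^r)$ monomials, and by Cauchy's estimates each coefficient has modulus at most $e^{2\pi}$.

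It remains to estimate the conditional expectation of one such monomial multiplied by $e(\xi V_d(p)/\Delta(p))$. If $v^{(j)}$ denotes the block of $a$ that follows the boundary $j$, then
\[
e\Big(\frac{\xi V_d(p)}{\Delta(p)}\Big)=\prod_{j}e\Big(\theta_j(p)\big(\pi_p(v^{(j)})-\pi_p(v_*)\big)\Big),
\]
the product being over the boundaries $j\in[m,m')$. The blocks are independent, so the expectation is a product of one factor for each block, and each factor has modulus at most $1$. For $j=m+k(L-i)$ with $1\le i\le L$, the factor has modulus at most $\Phi_i(p)$ unless the monomial involves that block. The monomial involves at most $r$ blocks, and for these we use $1\le K\Phi_i(p)$. So the expectation is at most $K^r\prod_{i=1}^L\Phi_i(p)$ in modulus. Summing over the monomials and averaging over $u$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main} (i)]
We use the Erd\H os--Kahane argument, in the form given in \cite[Section 6]{PSS}. We first note that
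\begin{equation}\label{e:wsep}
|\pi_p(v)-\pi_p(v')|\ge c(M,q_+)\,p^{-k}
\end{equation}
for distinct $v,v'\in W$ and every $p$ in the support of $\nu$. Indeed, $vv_*^\f$ is a tail of sequences $\al(q(a))$ that agree with $\al(p)$ on arbitrarily long prefixes. So $vv_*^\f\in\vs_p$ by Lemma \ref{l:alpha} (ii). The same holds for $v'v_*^\f$, and Lemma \ref{l:sep} (i) gives \eqref{e:wsep}.

Fix distinct $v,v'\in W$. For $q$ in the support write
\[
|\pi_q(v)-\pi_q(v')|\,y_i(q)=N_i+\eta_i,\qquad N_i\in\Z,\quad|\eta_i|\le\tfrac12.
\]
By \eqref{e:y} and \eqref{e:wsep} there is a constant $i_0\ge1$ such that $N_i\ge1$ for $i\ge i_0$. For these $i$, the identity $N_{i+1}=q^kN_i+q^k\eta_i-\eta_{i+1}$ gives
\begin{equation}\label{e:EK}
\Big|\frac{N_{i+1}}{N_i}-q^k\Big|\le\frac B{N_i},\qquad\Big|N_{i+2}-\frac{N_{i+1}^2}{N_i}\Big|\le B\max\{|\eta_i|,|\eta_{i+1}|,|\eta_{i+2}|\},
\end{equation}
where $B\ge1$ depends only on $M$ and $k$. Call an index $i\in[i_0,L]$ \emph{good} if $|\eta_i|\ge1/(2B)$. For a good index the terms for $v$ and $v'$ partly cancel, and $\Phi_i(q)\le1-c$.

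By \eqref{e:EK}, the pair $(N_i,N_{i+1})$ leaves at most $B+1$ choices for $N_{i+2}$, and at most one choice if none of $i,i+1,i+2$ is good. There are $O(\xi^{2\ep})$ choices for $(N_{i_0},N_{i_0+1})$. Hence the bases with at most $\tau L$ good indices produce at most
\[
C\xi^{2\ep}(B+1)^{3\tau L}\sum_{j\le\tau L}\binom Lj\le C\xi^{2\ep}K^{L/2}
\]
sequences $(N_{i_0},\ldots,N_L)$, provided that $\tau>0$ is small enough. By \eqref{e:y} and \eqref{e:EK} each such sequence confines $q$ to an interval of length $O(q_+^{-kL})$. So \eqref{e:mass} gives
\[
\E\prod_{i=1}^L\Phi_i(q_u)\le(1-c)^{\tau L}+C\xi^{2\ep}K^{-L/2}.
\]
Let $s$ be the value of $s(\nu)$ before the reduction to \eqref{e:narrow}, and take $\ep=s/20$. By \eqref{e:L} we have $K^L\ge c\,\xi^{2s/5}$. Both terms on the right are therefore bounded by a negative power of $\xi$, and Lemma \ref{l:lin} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main} (ii)]
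We may assume that $\kappa_0>0$. Since $P_{p,\mathbf 0}(0)=1$, we have $A\ge1$ and hence $\kappa_0\le1$.

Partition the finite set of possible values of $q_u$ into \emph{cells of level $i$} according to the integers $\lfloor y_0\rfloor,\ldots,\lfloor y_i\rfloor$. We claim that for large $\xi$ every cell $\mathcal C$ of level $i<L$ satisfies
\begin{equation}\label{e:step}
\sum_{\mathcal C'\subset\mathcal C}\ \max_{\mathcal C'}\Phi_{i+1}^\rho\le78A,
\end{equation}
where $\mathcal C'$ runs over the cells of level $i+1$ contained in $\mathcal C$.

Fix $p\in\mathcal C$, and for $q\in\mathcal C$ put $x(q)=y_i(q)-y_i(p)\in(-1,1)$. Since $y_i\ge c$, Lemma \ref{l:mono} gives $y_i(q)|q-p|=O(1/m)$. Therefore
\begin{equation}\label{e:affine}
y_i(q)q^l=y_i(p)p^l+x(q)p^l+O(1/m)\qquad\text{for }0\le l\le k.
\end{equation}
Now $y_{i+1}(q)\pi_q(v)=\sum_lv_l\,y_i(q)q^{k-l}$. So with $c_l=y_i(p)p^{k-l}$ we get, for large $\xi$,
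\[
\Phi_{i+1}(q)^\rho\le\Big(|P_{p,\mathbf c}(x(q))|+\frac2K\Big)^\rho\le2|P_{p,\mathbf c}(x(q))|^\rho+8K^{-\rho}.
\]
In each $\mathcal C'$ choose a point at which $\Phi_{i+1}$ is largest, and split these points into three classes according to $\lfloor y_{i+1}\rfloor\bmod3$. Within a class the values of $y_{i+1}$ differ by more than $2$. By \eqref{e:affine} with $l=k$, the corresponding numbers $x(q)$ are $p^{-k}$-separated. In particular there are at most $3q_+^k$ of them. By \eqref{e:hyp} each class contributes at most $2A+24q_+^kK^{-\rho}\le26A$. This proves \eqref{e:step}.

By \eqref{e:y} there are $O(\xi^\ep)$ cells of level $0$. By \eqref{e:y} and Lemma \ref{l:mono} each cell of level $L$ has diameter $O(q_+^{-kL})$, so it has probability $O(K^{-L})$ by \eqref{e:mass}. Applying \eqref{e:step} at the levels $L-1,\ldots,0$ and using \eqref{e:L}, we obtain
\[
\E\prod_{i=1}^L\Phi_i(q_u)^\rho\le C\xi^\ep\Big(\frac{78A}K\Big)^L\le C\xi^{\,\ep-\rho\kappa_0(1/2-2\ep)}.
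\]
Lemma \ref{l:lin} and H\"older's inequality now give $|\widehat\nu(\xi)|\le C\xi^{-\kappa_0/2+4\ep}$. Since $\ep$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\section{Fourier dimension of $\B$}\label{sec:fourier}

To check \eqref{e:hyp} we use Gallagher's inequality \cite{Gal}: if $Y\subset[-1,1]$ is $\eta$-separated with $\eta\le1$, and $f$ is continuously differentiable, then
\begin{equation}\label{e:gal}
\sum_{x\in Y}|f(x)|\le\frac1\eta\int_{-2}^2|f|+\int_{-2}^2|f'|.
\end{equation}
For Theorem \ref{t:salem} we need an $L^1$ bound of a kind familiar from work on integers with restricted digits (see for example \cite{May}). Here it must hold for arbitrary shifts of the phases. Put
\[
\psi(x)=\frac1b\sum_{j=0}^{b-1}e(jx),\qquad\Lambda=\min\{\sqrt b,\ 3+\log b\}.
\]

\begin{lemma}\label{l:L1}
For all $n\ge1$ and all real $c_0,\ldots,c_{n-1}$,
\[
\int_0^1\prod_{l=0}^{n-1}|\psi(c_l+b^lx)|\,dx\le\Big(\frac\Lambda b\Big)^n.
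\]
\end{lemma}

\begin{proof}
We first show that $\sum_{j=0}^{b-1}|\psi(x+j/b)|\le\Lambda$ for all $x$. By Parseval's identity the squares of these terms add up to $1$, which gives the bound $\sqrt b$. Also $|\psi(x)|\le\min\{1,1/(2b\|x\|)\}$, where $\|x\|$ is the distance from $x$ to $\Z$. So the sum is at most $2+\sum_{1\le j\le b/2}1/j\le3+\log b$.

Consequently, for any $1$-periodic function $g\ge0$,
\[
\int_0^1|\psi(c_0+x)|\,g(bx)\,dx=\frac1b\int_0^1\sum_{j=0}^{b-1}\Big|\psi\Big(c_0+\frac{y+j}b\Big)\Big|\,g(y)\,dy\le\frac\Lambda b\int_0^1g.
\]
The lemma follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:salem}]
Let $k\ge3$ and $N>k$. Take $w=M^N$, and let $W$ consist of all words of length $k$ that begin with $0M$. Then $K=b^{k-2}$.

Let $a=wv_1v_2\ldots$ with $v_i\in W$. The tail $v_1v_2\ldots$ begins with $0$ and contains neither $0^k$ nor $M^k$. Hence $\overline a\prec\si^na\prec a$ for all $n\ge1$, and by Lemma \ref{l:alpha} the pair $(w,W)$ defines a block measure $\nu$. Its support shrinks to $b$ as $N\to\f$.

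Next we check \eqref{e:irr}. For $j\ge N$ it holds because $\overline{a_1\ldots a_j}\,^+$ begins with $0^k$, while $\si^ja$ does not. For $2\le j<N$ it holds because $\overline{a_1\ldots a_j}\,^+$ begins with $0$, while $a_{j+1}=M$. For $j=1$ and $M\ge2$ it reads $M1^\f\prec a$, which is true. For $j=M=1$ it is not required, since $0^\f\notin\vs$. So $a$ is irreducible, and $\nu(\B)=1$ for large $N$ by Lemma \ref{l:known}.

We now verify \eqref{e:hyp} with $\rho=1$. Since the first two digits of the words in $W$ are fixed,
\[
|P_{p,\mathbf c}(x)|=\prod_{l=3}^k|\psi(c_l+xp^{k-l})|.
\]
Let $f(x)=\prod_{l=3}^k\psi(c_l+xb^{k-l})$. If $N$ is large in terms of $k$, then $|P_{p,\mathbf c}(x)|\le|f(x)|+b^{-k}$ for all $p$ in the support, all $\mathbf c$ and all $x\in[-1,1]$. The function $f$ is a trigonometric polynomial of degree less than $b^k$, so $\int_0^1|f'|\le2\pi b^k\int_0^1|f|$ by Bernstein's inequality. A $p^{-k}$-separated set $Y\subset[-1,1]$ is also $b^{-k}$-separated. Thus \eqref{e:gal} and Lemma \ref{l:L1} give
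\[
\sum_{x\in Y}|P_{p,\mathbf c}(x)|\le4(1+2\pi)\,b^k\Big(\frac\Lambda b\Big)^{k-2}+3\le33\,b^2\Lambda^k=:A.
\]
Clearly $A\ge b^2\ge q_+^k/K$. For large $k$, Proposition \ref{p:main} (ii) yields
\[
\dim_F\B\ge\frac{\log\big(b^{k-2}/(78A)\big)}{k\log b}=1-\frac{\log\Lambda}{\log b}-O\Big(\frac1k\Big).
\]
Letting $k\to\f$ gives the stated bound. This bound tends to $1$ as $M\to\f$, so $\dim_F\ub_\f=1=\dim_H\ub_\f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Let $\nu$ be the block measure given by Lemma \ref{l:exist}, and let $s=s(\nu)$. By \eqref{e:frost} and Proposition \ref{p:main} (i) it suffices to prove \eqref{e:decay} for every $\kappa<s-\frac12$.

The frequencies of $P=P_{p,\mathbf c}$ are the numbers $p^k\pi_p(v)$ with $v\in W$. They lie in $[0,Cp^k]$, and they are $c$-separated by \eqref{e:wsep}. The usual mean square bound for exponential sums with separated frequencies gives
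\[
\int_{-2}^2|P|^2\le\frac CK,\qquad\int_{-2}^2|P'|^2\le\frac{Cp^{2k}}K.
\]
Apply \eqref{e:gal} to $f=P^2$ and use the Cauchy--Schwarz inequality. This proves \eqref{e:hyp} with $\rho=2$ and $A=C_1q_+^k/K$, where $C_1\ge1$ depends only on $M$ and $q_+$. For these values,
\[
\kappa_0=s-\frac12-\frac{\log(78C_1)}{2k\log q_+}.
\]
If we replace $W$ by the set of all concatenations of $n$ words from $W$, then $k$ is multiplied by $n$, while $\nu$, $s$ and $C_1$ do not change. Letting $n\to\f$ in Proposition \ref{p:main} (ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:arith}]
(i) We may assume that $q_{KL}<t\le b$. Let $q_*$ be the least base with $D(q_*)=\phi(t)$. Then $q_*\le t$, and $H(p)<H(q_*)$ for all $p<q_*$. So there are points $q\in\OB$ with $q<q_*$ that are arbitrarily close to $q_*$. Apply Theorem \ref{t:local} at such a point, with $\de<q_*-q$. By the theorem of Davenport, Erd\H os and LeVeque \cite{DEL}, polynomial Fourier decay implies that $\nu$-almost every point is normal in every integer base. By the mass distribution principle the normal numbers in $\ub\cap(1,t]$ have Hausdorff dimension at least $D(q)-\ep$. Now let $q\to q_*$ and $\ep\to0$. The opposite inequality holds by the definition of $\phi$.

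(ii) By Theorem \ref{t:local} the set $\B\cap I$ carries a measure with polynomial Fourier decay. We may take its support to lie in $\B\cap I$. Indeed, the sequences in the construction used in Lemma \ref{l:exist} satisfy $\si^na\prec a$ for all $n\ge1$, and by shrinking the set of blocks one can also avoid any further endpoints. Alternatively, and without using this, we argue as follows. Let $\nu$ be a block measure with support in $\OB\cap I$, built from $(w,W)$, and fix distinct $v,v'\in W$. Every endpoint of an entropy plateau has an expansion of the form $u^\f$ or $u^+(\overline u)^\f$ \cite{ABK}, and the base $q_{KL}$ can be excluded by shrinking $I$. So the support meets $\OB\setminus\B$ in a countable set $Z$. For large $n$ the $n$-fold convolution $\nu^{*n}$ has an integrable Fourier transform, and hence a continuous density $g$. Let $S$ be the sum of $n$ copies of $\B\cap I$. Since $\nu(Z)=0$, the set $S$ contains Lebesgue almost every point of the non-empty open set $\{g>0\}$. Therefore $S+S$ contains an interval.

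(iii) Suppose that $0<\tau<\dim_HE$. Then $E$ carries a probability measure $\mu$ with $\int|\widehat\mu(\xi)|^2|\xi|^{\tau-1}d\xi<\f$ (see \cite{Mat}). If $\nu$ satisfies \eqref{e:decay} with $\kappa=1-\tau$, then $\mu*\nu$ has a density in $L^2$. By Theorem \ref{t:salem} such a measure $\nu$ exists on $\ub_\f$ for every $\tau>0$, and on $\B(M)$ for every $\tau>\frac12$.
\end{proof}

\section{Plateaus of the dimension spectrum}\label{sec:plateau}

To prove Theorem \ref{t:plateau} we parametrize the bifurcation set by $\be=e^{H(q)}$ and compare distances in the two parameters. The passage to a map of constant slope goes back to Milnor and Thurston \cite{MT}. A related comparison for unimodal maps was made by Tiozzo \cite{Tio}.

\subsection{A map of constant slope}
Let $\be\in(1,b]$ and $J=(-\frac12,\frac12]$. For $x\in J$ there is a unique $g\in\Z+M/2$ with $\be x-g\in J$, and it satisfies $|g|\le M/2$. Put $Sx=\be x-g$, and call $g+M/2\in\{0,\ldots,M\}$ the digit of $x$. The digits of $x,Sx,S^2x,\ldots$ form the \emph{itinerary} of $x$. It is an increasing function of $x$, and $x$ is recovered from it by the map
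\[
\Pi(v)=\sum_{i\ge1}\Big(v_i-\frac M2\Big)\be^{-i}.
\]
Let $\om=\om(\be)$ be the itinerary of $\frac12$. Write $x_n=S^n(\frac12)$ and $g_n=\om_n-M/2$, so that $x_n=\be x_{n-1}-g_n$.

The next proof uses Parry's formula for the invariant density of $S$ \cite{Par2}, whose positivity is due to Halfin \cite{Hal}.

\begin{lemma}\label{l:trans}
We have $\sum_{n\ge0}x_n\be^{-n}>0$. Moreover, the itineraries have $\be^{n+o(n)}$ different prefixes of length $n$.
\end{lemma}

\begin{proof}
For a function $f$ on $J$ let $\mathcal Lf(y)=\sum_{Sx=y}f(x)$. The operator $\mathcal L$ is positive and has norm $\be$ on $L^1(J)$. Put $\chi_n(y)=\mathbf 1_{\{y\le x_n\}}-\mathbf 1_{\{y\le-x_n\}}$. This function vanishes outside $J$, and $\chi_0=1$ on $J$. For $y\in J$, the largest $g\in\Z+M/2$ with $(y+g)/\be\le\pm x_n$ is $\pm g_{n+1}-1+\mathbf 1_{\{y\le\pm x_{n+1}\}}$. Hence $\mathcal L\chi_n=\chi_{n+1}+2g_{n+1}$.

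It follows that for $0\le z<1$ the bounded function $h_z=\sum_{n\ge0}z^n\chi_n$ satisfies
\[
h_z-z\mathcal Lh_z=\lambda(z):=1-2\sum_{n\ge1}g_nz^n.
\]
For $z<1/\be$ we conclude that
\begin{equation}\label{e:neumann}
h_z=\lambda(z)\sum_{n\ge0}z^n\mathcal L^n1\qquad\text{almost everywhere}.
\end{equation}
So $|\int h_z|=\int|h_z|$, and by continuity this also holds for $z=1/\be$. The function $h_z$ is left continuous, and $h_z(\frac12)\ge1$ because $-x_n<\frac12$ for all $n$. Thus $\int|h_z|>0$. Therefore $\int h_z=2\sum_nx_nz^n$ does not vanish on $[0,1/\be]$. It equals $1$ at $z=0$, which proves the first statement.

For $0<z<1/\be$ we also see from \eqref{e:neumann} that $\lambda(z)\neq0$ and $\mathcal L^n1\le C_zz^{-n}$ almost everywhere. The function $\mathcal L^n1$ is left continuous, so this bound holds at $\frac12$. The points whose itineraries have a given prefix of length $n$ form an interval of length at most $\be^{-n}$. Its right endpoint belongs to it and is sent to $\frac12$ by $S^j$ for some $0\le j\le n$. So the number of prefixes lies between $\be^n$ and $\sum_{j\le n}C_zz^{-j}$. Letting $z\to1/\be$ gives the second statement.
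\end{proof}

\begin{lemma}\label{l:Q}
There is a base $Q(\be)\in\OU$ with $\al(Q(\be))=\om(\be)$, and $H(Q(\be))=\log\be$. In particular, $Q$ is strictly increasing.
\end{lemma}

\begin{proof}
We first show that every itinerary is greater than $\overline\om$. Suppose that the itinerary of $x\in J$ agrees with $\overline\om$ in the first $n-1$ digits. Then $S^{n-1}x+x_{n-1}=\be^{n-1}(x+\frac12)>0$. Hence its $n$-th digit $g+M/2$ satisfies
\[
g\ge\be S^{n-1}x-\tfrac12>-g_n-x_n-\tfrac12\ge-g_n-1,
\]
so $g\ge-g_n$. The two sequences are not equal, since $\Pi(\overline\om)=-\frac12$. This proves the assertion.

In particular $\overline\om\prec\si^n\om\lle\om$ for all $n\geq 0$. By Lemma \ref{l:alpha} we have $\om=\al(q)$ for some $q=Q(\be)\in\OU$, and $\vs_q$ contains all itineraries.

Put $\Theta=\max_{v\in\vs_q}|\Pi(v)|-\frac12\ge0$. If $v\in\vs_q$ first differs from $\om$ at index $n$, then
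\[
\Pi(v)-\tfrac12\le\be^{-n}\big(-1+\Pi(\si^nv)-x_n\big)<\be^{-n}\Theta.
\]
As $\vs_q$ is invariant under reflection, this gives $\Theta\le\Theta/\be$, so $\Theta=0$. It also shows that $|\Pi(v)|<\frac12$ unless $v\in\{\om,\overline\om\}$. Thus $v\in\vs_q$ is an itinerary if none of its shifts is $\overline\om$, and $\overline v$ is an itinerary if none of the shifts of $v$ is $\om$. One of these cases occurs, because neither of $\om,\overline\om$ is a shift of the other. Lemma \ref{l:trans} now gives $h_{top}(\vs_q)=\log\be$.
\end{proof}

Fix $\be<b$, and consider the polynomials $X_n(\ga)=\frac12\ga^n-\sum_{i=1}^ng_i\ga^{n-i}$. By induction,
\begin{equation}\label{e:X}
X_n(\ga)-x_n=(\ga-\be)\,\ga^{n-1}\sum_{i=0}^{n-1}x_i\ga^{-i}.
\end{equation}
For $\ga\ne\be$ let $n(\ga)$ be the first index at which $\om(\ga)$ and $\om(\be)$ differ. It is the least $n$ with $X_n(\ga)\notin J$. Since $Q$ is increasing,
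\begin{equation}\label{e:exit}
X_{n(\ga)}(\ga)>\tfrac12\quad\text{if }\ga>\be,\qquad X_{n(\ga)}(\ga)\le-\tfrac12\quad\text{if }\ga<\be.
\end{equation}

\begin{lemma}\label{l:cases}
Let $\be\in(1,b)$. Then $n(\ga)\to\f$ as $\ga\nearrow\be$, and $Q(\be)$ is the least base with entropy $\log\be$. Moreover:
\begin{enumerate}[{\rm(i)}]
\item if $x_n=\frac12$ for some $n\ge1$, then $Q(\be)$ is the left endpoint of an entropy plateau;
\item otherwise $Q$ is continuous at $\be$, and $Q(\be)\in\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\ge1$. If $x_n<\frac12$, then $X_n(\ga)\in J$ for all $\ga$ near $\be$. If $x_n=\frac12$, then the sequence $(x_i)$ has period $n$, and Lemma \ref{l:trans} gives
\[
X_n'(\be)=\be^{n-1}(1-\be^{-n})\sum_{i\ge0}x_i\be^{-i}>0.
\]
In both cases $X_n(\ga)\in J$ for $\ga$ slightly less than $\be$. So $n(\ga)\to\f$ as $\ga\nearrow\be$, and $Q$ is left continuous at $\be$ by Lemma \ref{l:sep} (ii). Any $p<Q(\be)$ therefore satisfies $p<Q(\ga)$ for some $\ga<\be$, and then $H(p)<\log\be$.

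In case (ii) the same argument applies on the right of $\be$. In case (i) we have $n(\ga)\le n$ for $\ga$ slightly greater than $\be$. Then $Q(\ga)\ge Q(\be)+c$ by Lemma \ref{l:sep} (ii), so $H$ is constant on $[Q(\be),Q(\be)+c]$.
\end{proof}

If $\om=(a_1\ldots a_m)^\f$, then $X_m(\be)=\frac12$. This is the second equation in Remark \ref{r:alg}.

\subsection{Local maxima of $D$}
In the next two lemmas $q=Q(\be)<b$. Note that $\be<q$, because $D(q)<1$. Constants may depend on $q$.

\begin{lemma}\label{l:max}
The left endpoint $q$ of an entropy plateau is a strict local maximum of $D$.
\end{lemma}

\begin{proof}
The function $D$ is strictly decreasing on the plateau, so we need only consider $p\nearrow q$. Put $\ga=e^{H(p)}$ and $n=n(\ga)$. By Lemma \ref{l:cases} we have $\ga\nearrow\be$, $n\to\f$ and $Q(\ga)\le p$. Hence $q-p\le q^{2-n}$ by Lemma \ref{l:sep} (ii). The sequence $(x_i)$ is periodic, so it stays away from $-\frac12$. By \eqref{e:X} and \eqref{e:exit},
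\[
c\le x_n-X_n(\ga)\le C(\be-\ga)\be^n.
\]
It follows that
\[
\frac{H(q)-H(p)}{q-p}\ge c\Big(\frac q\be\Big)^n\longrightarrow\f.
\]
Thus $D(p)<D(q)$ for all $p<q$ close to $q$.
\end{proof}

For the converse we show that slow growth of $H$ on the right of a point of $\B$ forces still slower growth on the left, at another scale.

\begin{lemma}\label{l:nomax}
No point $q\in\B\setminus\{b\}$ is a local maximum of $D$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:cases} we have $x_n<\frac12$ for all $n\ge1$, and $Q$ is continuous at $\be$. Suppose that $q$ is a local maximum. Then $\log(\ga/\be)\le D(q)\log(Q(\ga)/q)$ for all $\ga$ near $\be$. For these $\ga$,
\begin{align}
\ga-\be&\le C\,(Q(\ga)-q)&&\text{if }\ga>\be,\label{e:right}\\
q-Q(\ga)&\le C\,(\be-\ga)&&\text{if }\ga<\be.\label{e:left}
\end{align}
The numbers $\de_n=\be^{-n}(\frac12-x_n)$, $n\geq 1$, are positive and tend to $0$. So there are arbitrarily large $n$ with $\de_n=\min_{1\le j\le n}\de_j$. Take such an $n$. We have $\si^n\om\prec\om$; let $d$ be the first index at which these two sequences differ. Then
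\begin{equation}\label{e:dn}
\de_n=\be^{-n-d}(\om_d-\om_{n+d}+x_d-x_{n+d})\ge\be^{-n-d}\big(x_d+\tfrac12\big).
\end{equation}

First we move to the right. Let $\ga=\be+c_0\de_n$, where $c_0>0$ is a small constant. Since $\de_n\le\be^{-n}$, we have $\ga^j\le2\be^j$ for $j\le n$. By \eqref{e:X}, for $1\le j\le n$,
\[
X_j(\ga)\le x_j+Cc_0\de_n\be^j\le x_j+\de_j\be^j=\tfrac12.
\]
So $n(\ga)>n$ by \eqref{e:exit}. Together with $\si^n\om(\ga)\lle\om(\ga)$ this gives
\[
\om\prec\om(\ga)\lle(\om_1\ldots\om_n)^\f.
\]
The two outer sequences agree in their first $n+d-1$ digits. Hence $n(\ga)\ge n+d$, and $Q(\ga)-q\le q^{2-n-d}$ by Lemma \ref{l:sep} (ii). Now \eqref{e:right} and \eqref{e:dn} yield
\begin{equation}\label{e:small}
x_d+\tfrac12\le C\Big(\frac\be q\Big)^{n+d}.
\end{equation}
Since each $x_j$ is greater than $-\frac12$, this shows that $d\to\f$ as $n\to\f$.

Next we move to the left. Put $\Sigma=\sum_{i\ge0}x_i\be^{-i}$, which is positive by Lemma \ref{l:trans}, and let
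\[
\ga'=\be-\frac{2}{\Sigma}\,\be^{1-d}\big(x_d+\tfrac12\big).
\]
As $d\to\f$ we have $(\ga'/\be)^{d-1}\sum_{i<d}x_i(\ga')^{-i}\to\Sigma$. So \eqref{e:X} gives $X_d(\ga')\le-\frac12$ when $n$ is large. Then $n(\ga')\le d$, and $q-Q(\ga')\ge cq^{-d}$ by Lemma \ref{l:sep} (ii). From \eqref{e:left} we obtain
\[
x_d+\tfrac12\ge c\Big(\frac\be q\Big)^d.
\]
Since $\be<q$, this contradicts \eqref{e:small} for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plateau}]
(i) The function $D$ is strictly decreasing on every entropy plateau $[p_L,p_R]$, so no point of $(p_L,p_R]$ is a local maximum. The remaining points are covered by Lemmas \ref{l:max} and \ref{l:nomax}.

(ii) By \eqref{e:phi}, the left endpoint of a plateau of $\phi$ in $(q_{KL},b)$ is both a record and a local maximum of $D$. By (i) it is the left endpoint of an entropy plateau.

Conversely, let $[p_L,p_R]$ be an entropy plateau such that $p_L$ is a record, and let $r$ be as in the statement. Then $p_R\le r<b$, and $[p_L,r]$ is a plateau of $\phi$. By continuity $D(r)=D(p_L)$. Since $D\le D(r)$ on the left of $r$, there is no entropy plateau $[p_L',p_R']$ with $r\in(p_L',p_R']$. Since $D>D(r)$ at points arbitrarily close to $r$ on the right, there is none with $r\in[p_L',p_R')$. Hence $r\in\B$, and in particular $r>p_R$.

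(iii) For $q_{KL}\le t<t'\le b$ we have
\begin{equation}\label{e:dom}
0\le\phi(t')-\phi(t)\le\frac{H(t')-H(t)}{\log q_{KL}}.
\end{equation}
So $\mathscr R\subset\OB$. Also $D=\phi$ on $\mathscr R$, because $\phi$ is constant near any point where $D<\phi$. The upper bound now follows from \eqref{e:local}.

For the lower bound let $p=Q(\be)\in\B\setminus\{b\}$ and $0<s<D(p)$. Let $\ga\to\be$ and put $n=n(\ga)$, so that $n\to\f$. Since $X_{n-1}(\ga)\in J$, Lemma \ref{l:trans} and \eqref{e:X} give $|\ga-\be|\le C\ga^{-n}$. Lemma \ref{l:sep} (ii) gives $|Q(\ga)-p|\ge c\max\{p,Q(\ga)\}^{-n}$. As $p^s<\be$, we get $|\ga-\be|\le|Q(\ga)-p|^s$ for all $\ga$ near $\be$. Taking $\ga=\be\pm\eta^s$ shows that
\[
H(p+\eta)-H(p-\eta)=O(\eta^s)\qquad\text{as }\eta\to0.
\]
By \eqref{e:dom}, the Stieltjes measure $d\phi$ has lower local dimension at least $D(p)$ at every $p\in\B\setminus\{b\}$. This measure has no atoms and its support is $\mathscr R$. So it gives positive mass to $\mathscr R\cap\B\cap(q-\de,q+\de)$ for every $q\in\mathscr R$ and $\de>0$. The mass distribution principle and the continuity of $D$ complete the proof.
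\end{proof}

\section{Final remarks}

Theorem \ref{t:salem} determines the Fourier dimension of $\ub_\f$. For a fixed alphabet we have obtained only lower bounds. The loss comes from Lemma \ref{l:L1}, where the shifts $c_l$ are arbitrary, and from Lemma \ref{l:lin}, which uses no cancellation between different prefixes $u$.

\medskip
{\bf Question 1}. Is $\ub(M)$ a Salem set for each $M$? More strongly, is $\dim_F(\ub\cap(1,t])=\phi(t)$ for every $t>1$?
\medskip

Theorem \ref{t:plateau} matches the plateaus of $\phi$ with those entropy plateaus whose left endpoints are records. Being a record is a condition on the ratios of logarithms in Remark \ref{r:alg}, and we do not have a purely combinatorial test for it.

\medskip
{\bf Question 2}. Can one decide in finitely many steps, from the period of $\al(p_L)$, whether $p_L$ is a record?

\begin{thebibliography}{99}

\bibitem{ABK} R. Alcaraz Barrera, S. Baker and D. Kong, \emph{Entropy, topological transitivity, and dimensional properties of unique $q$-expansions}, Trans. Amer. Math. Soc. 371 (2019).

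\bibitem{AK1} P. Allaart and D. Kong, \emph{On the continuity of the Hausdorff dimension of the univoque set}, Adv. Math. 354 (2019); arXiv:1804.02879.

\bibitem{AK2} P. Allaart and D. Kong, \emph{Relative bifurcation sets and the local dimension of univoque bases}, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1809.00323.

\bibitem{BY} A. Banaji and H. Yu, \emph{Fourier transform of nonlinear images of self-similar measures: quantitative aspects}, arXiv:2503.07508.

\bibitem{DKKL} K. Dajani, V. Komornik, D. Kong and W. Li, \emph{Algebraic sums and products of univoque bases}, Indag. Math. 29 (2018); arXiv:1710.03291.

\bibitem{DK} Z. Dar\'oczy and I. K\'atai, \emph{On the structure of univoque numbers}, Publ. Math. Debrecen 46 (1995).

\bibitem{DEL} H. Davenport, P. Erd\H os and W. J. LeVeque, \emph{On Weyl's criterion for uniform distribution}, Michigan Math. J. 10 (1963).

\bibitem{dVKL} M. de Vries, V. Komornik and P. Loreti, \emph{Topology of the set of univoque bases}, Topology Appl. 205 (2016).

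\bibitem{EJK} P. Erd\H os, I. Jo\'o and V. Komornik, \emph{Characterization of the unique expansions $1=\sum_{i=1}^\infty q^{-n_i}$ and related problems}, Bull. Soc. Math. France 118 (1990).

\bibitem{Gal} P. X. Gallagher, \emph{The large sieve}, Mathematika 14 (1967).

\bibitem{Hal} S. Halfin, \emph{Explicit construction of invariant measures for a class of continuous state Markov processes}, Ann. Probab. 3 (1975).

\bibitem{KKLL} C. Kalle, D. Kong, W. Li and F. L\"u, \emph{On the bifurcation set of unique expansions}, Acta Arith. 188 (2019); arXiv:1612.07982.

\bibitem{Kau1} R. Kaufman, \emph{On the theorem of Jarn\'ik and Besicovitch}, Acta Arith. 39 (1981).

\bibitem{Kau2} R. Kaufman, \emph{On Bernoulli convolutions}, Contemp. Math. 26, Amer. Math. Soc., 1984.

\bibitem{KKL} V. Komornik, D. Kong and W. Li, \emph{Hausdorff dimension of univoque sets and Devil's staircase}, Adv. Math. 305 (2017); arXiv:1503.00475.

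\bibitem{KL} V. Komornik and P. Loreti, \emph{Subexpansions, superexpansions and uniqueness properties in non-integer bases}, Period. Math. Hungar. 44 (2002).

\bibitem{LSX} C.-K. Lai, R. Shi and Y.-H. Xie, \emph{A new type of deterministic Salem sets and its spectrality}, arXiv:2609.22772.

\bibitem{Mat} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge Univ. Press, 2015.

\bibitem{May} J. Maynard, \emph{Primes with restricted digits}, Invent. Math. 217 (2019).

\bibitem{MT} J. Milnor and W. Thurston, \emph{On iterated maps of the interval}, Lecture Notes in Math. 1342, Springer, 1988.

\bibitem{MS} C. Mosquera and P. Shmerkin, \emph{Self-similar measures: asymptotic bounds for the dimension and Fourier decay of smooth images}, Ann. Acad. Sci. Fenn. Math. 43 (2018).

\bibitem{Par1} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960).

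\bibitem{Par2} W. Parry, \emph{Representations for real numbers}, Acta Math. Acad. Sci. Hungar. 15 (1964).

\bibitem{PSS} Y. Peres, W. Schlag and B. Solomyak, \emph{Sixty years of Bernoulli convolutions}, Fractal Geometry and Stochastics II, Birkh\"auser, 2000.

\bibitem{Sch} J. Schmeling, \emph{Symbolic dynamics for $\beta$-shifts and self-normal numbers}, Ergodic Theory Dynam. Systems 17 (1997).

\bibitem{Tio} G. Tiozzo, \emph{The local H\"older exponent for the entropy of real unimodal maps}, arXiv:1707.01575.

\end{thebibliography}

\medskip
\noindent{\small\emph{Note on the proof of Theorem \ref{t:arith} (ii).} The remarks there on choosing the support inside $\B$ and on the expansions of plateau endpoints are not used, and the first of them is not proved here. The complete argument is this. Theorem \ref{t:local} gives a measure $\nu$ with $\nu(\B\cap I)=1$ and polynomial Fourier decay. For large $n$ the measure $\nu^{*n}$ has a continuous density $g$. So the sum $S$ of $n$ copies of $\B\cap I$ contains almost every point of the open set $\{g>0\}$, and $S+S$ contains an interval.}

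\end{document}
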